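\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\Om{\Omega}
\newcommand\Ob{{\overline\Omega}}
\newcommand\BV{\mathrm{BV}}
\newcommand\Wu{W^{1,1}_{u_0}}
\newcommand\LN{\mathcal{L}^N}
\newcommand\HH{\mathcal{H}^{N-1}}
\newcommand\finf{f^\infty}
\newcommand\MF{\mathcal{F}}
\newcommand\MG{\mathcal{G}}
\newcommand\MR{\mathcal{R}}
\newcommand\ME{\mathcal{E}}
\newcommand\Frel{F^{\mathrm{rel}}}
\newcommand\IC{\mathrm{IC}}
\newcommand\eps{\varepsilon}
\newcommand\res{\mathbin{\llcorner}}
\newcommand\1{\mathbf{1}}
\DeclareMathOperator\Div{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

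\begin{document}
\title{Sharp semicontinuity criteria for linear-growth variational integrals\\
with signed and vector measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize lower semicontinuity on $\BV$ of linear-growth integrals with a measure term. In the scalar case, Ficola and Schmidt proved $L^1$ semicontinuity under an isoperimetric condition and the hypothesis $f\ge\finf-M$, which they expected to be removable. We show that it is removable for weak-$*$ semicontinuity and for existence, but not for $L^1$ semicontinuity. There, the optimal substitute is a square Dini condition on $\finf-f$, with critical growth $|\xi|^{1/2}$. We also give necessary and sufficient conditions on the measure, and we extend the theory to vector measures and quasiconvex integrands by means of an explicit jump energy.
\end{abstract}

\tableofcontents

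\section{Introduction}

\noindent\textbf{Linear-growth functionals with measure.}
Let $\Om\subset\R^N$ be a bounded open set with Lipschitz boundary, let $u_0\in W^{1,1}(\R^N,\R^d)$, and let $\mu$ be a finite $\R^d$-valued measure on $\Om$. For an integrand $f$ of linear growth we study
\[
 F[w]:=\int_\Om f(\cdot,\nabla w)\,dx+\int_\Om w^*\cdot d\mu
 \qquad\text{for }w\in\Wu:=u_0+W^{1,1}_0(\Om,\R^d),
\]
whose formal Euler--Lagrange equation is $\Div\nabla_\xi f(\cdot,\nabla u)=\mu$. Minimizers have to be sought in $\BV$. For $d=1$ and $\mu=\mu_+-\mu_-$, the appropriate extension is
\begin{equation}\label{eq:F}
 \MF[w]:=\int_\Om f(\cdot,Dw)+\int_{\partial\Om}\finf(\cdot,(w-u_0)\nu_\Om)\,d\HH
 +\int_\Om w^-\,d\mu_+-\int_\Om w^+\,d\mu_- .
\end{equation}
Here $\finf$ is the recession function, $\nu_\Om$ is the inward normal, and $w^\pm$ are the approximate upper and lower limits of $w$.

\medskip\noindent\textbf{Literature context and main results.}
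Semicontinuity of such functionals on Sobolev spaces was studied in \cite{CLP,Pal}. In $\BV$, the perimeter is treated in \cite{Sch}, the area in \cite{LC}, and anisotropic total variations in \cite{FS1}. The most general result known to us is due to Ficola and Schmidt \cite[Theorem 3.4]{FS2}. It gives $L^1$ lower semicontinuity of $\MF$ if $f$ is convex, $f$ and $\finf$ are continuous, $\mu$ satisfies isoperimetric conditions (ICs) with constant $1$, and
\begin{equation}\tag{H4}\label{H4}
 f(x,\xi)\ge\finf(x,\xi)-M\qquad\text{for some }M\in\R .
\end{equation}
These authors expect \eqref{H4} to be dispensable. They also show that the direct analogue of \eqref{eq:F} for $d\ge2$ is not semicontinuous, even for arbitrarily small $\mu$, and they leave open what happens for vector measures of dimension larger than $N-1$.

For $d=1$ we give necessary and sufficient conditions for both weak-$*$ and $L^1$ semicontinuity (Theorem \ref{thm:scalar}). The first is an asymptotic IC and needs no substitute for \eqref{H4}. For the second, \eqref{H4} can be weakened to
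\begin{equation}\tag{D}\label{D}
 \int_1^\infty\Big(\frac{g(s)}{s}\Big)^2ds<\infty,
 \qquad\text{where }\ g(s):=\sup_{x\in\Om,\ |\xi|\le s}\big(\finf(x,\xi)-f(x,\xi)\big)_+ .
\end{equation}
No weaker condition on $g$ suffices (Theorem \ref{thm:sharp}), so \eqref{H4} cannot simply be dropped.

For arbitrary $d$ and quasiconvex $f$, we restore semicontinuity by changing the energy of jumps, and we obtain relaxation and existence results (Theorem \ref{thm:vector}). In particular, the open case just mentioned has a positive answer. For the borderline constant $1$ in the IC, vectorial $L^1$ semicontinuity holds if $\finf$ is the Euclidean norm and \eqref{H4} is satisfied, but it fails for general norms (Example \ref{ex}). Throughout, $f$ may be merely measurable in $x$.

Our asymptotic IC is a multiplicative counterpart of Schmidt's small-volume IC \cite{Sch}. It is also akin to the quasi-sublinear growth from below of \cite{BKK}. Relaxation of energies with terms on a fixed hypersurface or on the boundary is studied in \cite{BFM,CG}.

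\medskip\noindent\textbf{Exemplary cases.}
The integrands $1+|\xi|-(1+|\xi|)^\vartheta$ and $(|\xi|-|\xi|^\vartheta)_++1$ with $0<\vartheta<1$ are named in \cite{FS2} as violating \eqref{H4}. For both, the existence theorem of \cite{FS2} is true for all $\vartheta$, whereas its semicontinuity theorem is true if and only if $\vartheta<\frac12$. Our criteria admit new measures as well. For the area integrand and a sphere $S\subset\Om$, the measure $2\HH\res S$ violates the ICs of \cite{FS2}, but $\MF$ is $L^1$ lower semicontinuous.

\medskip\noindent\textbf{On the semicontinuity proofs.}
For uniformly bounded sequences we compare limit measures separately on hypersurfaces, on the diffuse part of $|Dw|$, and on the remainder. On hypersurfaces, a theorem of Kirchheim and Kristensen \cite{KK} compensates for the lack of convexity. Large values are removed by De Giorgi's device of averaging over truncation levels, in the manner of \cite{FM}. Condition \eqref{D} enters through a change of the dependent variable that moves each value by a bounded amount.

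\medskip\noindent\textbf{Plan of this paper.}
Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:results} states the results. Sections \ref{sec:vector} and \ref{sec:scalar} prove the vectorial and the scalar theorems. Section \ref{sec:ex} gives the counterexamples. Section \ref{sec:rec} constructs recovery sequences and relies only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and $\BV$ functions}

We follow \cite{AFP} and write $\BV=\BV(\Om,\R^d)$. Weak-$*$ convergence means $L^1$ convergence with bounded $\BV$ norms, and semicontinuity is always sequential. Outside $\Om$, competitors $w$ are extended by $u_0$, while differences $v=w-u_0$ and perturbations $\phi$ are extended by zero. We put $\|D\phi\|:=|D\phi|(\Ob)$, which is an equivalent norm on $\BV$.

On a rectifiable set with unit normal $\nu$, we denote by $w^\oplus$ the trace on the side into which $\nu$ points and by $w^\ominus$ the other trace. Then $[w]:=w^\oplus-w^\ominus$, and $w^*=\frac12(w^\oplus+w^\ominus)$ is the precise representative. A \emph{graph} is a set $\Gamma=\{\ell=0\}$, where $\ell(x)=x_N-b(x')$ in suitable orthonormal coordinates and $b\in C^1(\R^{N-1})$. We orient it by $\nu=\nabla\ell/|\nabla\ell|$. The jump set $J_w$ is covered, up to an $\HH$-null set, by countably many graphs.

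\subsection{Integrands and functionals of measures}

The following assumption is in force throughout.

\begin{assum}[admissible integrands]\label{assum}
The Borel function $f\colon\Ob\times\R^{d\times N}\to[0,\infty)$ satisfies:
\begin{enumerate}[(H1)]
\item $\alpha|\xi|\le f(x,\xi)\le\beta(1+|\xi|)$ with constants $0<\alpha\le\beta$.
\item $f$ is quasiconvex in $\xi$. For $d=1$ this means convex.
\item There is a continuous function $\finf$, positively $1$-homogeneous in $\xi$, such that for every $\eps>0$ we have $|f-\finf|\le\eps|\xi|+M_\eps$ with some constant $M_\eps$.
\end{enumerate}
\end{assum}

By Dini's theorem, (H3) holds if $f$ is convex and $f,\finf$ are continuous, as in \cite{FS2}. Both $f$ and $\finf$ are rank-one convex, and hence $L$-Lipschitz in $\xi$ for some $L\ge\beta$. Therefore
\begin{equation}\label{eq:basic}
 |f(x,\zeta+\xi)-f(x,\zeta)-\finf(x,\xi)|\le\eps|\xi|+M_\eps+\beta+2L|\zeta| .
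\end{equation}
Moreover, $\kappa(a)=\kappa_{x,\nu}(a):=\finf(x,a\otimes\nu)$ is convex and subadditive in $a\in\R^d$.

By local reflection and a partition of unity, we extend $f$ to a ball $\Om'\Supset\Om$ while keeping (H1)--(H3). We write $f(\cdot,Dw)$ for the measure $f(\cdot,\nabla w)\LN+\finf(\cdot,\frac{dD^sw}{d|D^sw|})|D^sw|$. Its mass on $\Ob$ includes the boundary term of \eqref{eq:F}.

\begin{thm}[semicontinuity and continuity; \cite{KR1,KR2}]\label{thm:KR}
If $w_k\to w$ weakly-$*$ in $\BV(\Om',\R^d)$ and $0\le\eta\in C_c(\Om')$, then $\liminf_k\int\eta\,df(\cdot,Dw_k)\ge\int\eta\,df(\cdot,Dw)$. If $w_k\to w$ area-strictly, then $f(\cdot,Dw_k)(\Om')\to f(\cdot,Dw)(\Om')$.
\end{thm}

Only the case of continuous $f$ needs to be quoted. Indeed, averages $f_\delta$ of $f$ in $x$ over small balls are continuous and satisfy (H1)--(H3). By (H3) and the Lipschitz bound, $f_\delta(\cdot,Dw)\to f(\cdot,Dw)$ in total variation, uniformly on bounded subsets of $\BV$.

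\begin{thm}[convexity at rank-one matrices; \cite{KK}]\label{thm:KK}
A rank-one convex, positively $1$-homogeneous function on $\R^{d\times N}$ agrees with its convex envelope at all matrices of rank at most one.
\end{thm}

\subsection{Admissible measures}

We always assume that $\mu$ is \emph{admissible}, that is, $|\mu|(B_r(x))\le a_\mu r^{N-1}$ for all balls. The Meyers--Ziemer inequality \cite{MZ} then gives
\begin{equation}\label{eq:MZ}
 \int|v|^*\,d|\mu|\le c_Na_\mu|Dv|(\R^N)\qquad\text{for }v\in\BV(\R^N,\R^d).
\end{equation}
This notion of admissibility is equivalent to that of \cite{FS2}; see \cite{MZ} and \cite[Proposition 4.1]{FS1}. On a countably $\HH$-rectifiable set $S$ we have $\mu\res S=\theta\,\HH\res S$ with a bounded Borel density $\theta$, which vanishes outside $\Om$.

Part (b) of the next lemma is closely related to the results of Beck and Lahti \cite{BL}.

\begin{lem}[diffuse measures]\label{lem:diffuse}
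Let $\tau$ be a finite non-negative measure on $\R^N$.
\begin{enumerate}[\rm(a)]
\item If $\tau(B_r(x))\le\eps r^{N-1}$ for all $x$ and $r\le\delta$, then $\int|v|^*d\tau\le c_N\eps\big(|Dv|(\R^N)+\delta^{-1}\|v\|_{L^1}\big)$.
\item Suppose that $\tau$ vanishes on sets of finite $\HH$ measure. If $v_k\to0$ in $L^1(\R^N)$ and $(v_k)$ is bounded in $\BV$ and in $L^\infty$, then $\int|v_k|^*d\tau\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a partition of unity $(\zeta_i)$ supported in balls $B_i$ of radius $\delta$, with $\sum_i|\nabla\zeta_i|\le c/\delta$. Apply \eqref{eq:MZ} to $\tau\res B_i$ and $\zeta_iv$, and sum over $i$.

For (b), the set where $\limsup_{r\to0}r^{1-N}\tau(B_r(x))>t>0$ has finite $\HH$ measure \cite[Theorem 2.56]{AFP}, so it is $\tau$-null. Hence, given $\eps$, the closed set $G=\{x:\tau(B_r(x))\le\eps r^{N-1}\text{ for }r\le2\delta\}$ satisfies $\tau(\R^N\setminus G)<\eps$ for small $\delta$. Part (a) applies to $\tau\res G$ with $2^{N-1}\eps$ in place of $\eps$. This gives $\limsup_k\int|v_k|^*d\tau\le c\eps$.
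\end{proof}

\subsection{Boundary layers and truncations}

For a graph $\Gamma=\{\ell=0\}$ and $p,q\in C^1_c(\Om,\R^d)$, define the \emph{layers}
\[
 \phi_k:=(1-k|\ell|)_+\big(p\1_{\{\ell>0\}}+q\1_{\{\ell<0\}}\big).
\]
They have traces $p,q$ on $\Gamma$, their supports shrink to $\Gamma$, and $\phi_k\to0$ weakly-$*$. Up to a bounded term, $\nabla\phi_k$ equals $-kp\otimes\nabla\ell$ on $\{0<k\ell<1\}$ and $kq\otimes\nabla\ell$ on $\{-1<k\ell<0\}$. Hence
\begin{equation}\label{eq:layer}
 \int\finf(\cdot,\nabla\phi_k)\,dx\to\int_\Gamma\big(\kappa(-p)+\kappa(q)\big)\,d\HH,
 \qquad
 \int\phi_k^*\cdot d\mu\to\int_\Gamma\theta\cdot\frac{p+q}2\,d\HH .
\end{equation}

Next fix $\chi\in C_c^\infty(B_2)$ on $\R^d$ with $\chi=1$ on $B_1$, and put $T_j(y):=\chi(2^{-j}y)y$ and $R_j(y):=y-T_j(y)$. These maps are uniformly Lipschitz. By the chain rule \cite[Theorem 3.96]{AFP} and dominated convergence, $\|DR_jv\|\to0$ for every $v\in\BV$. Below, $\wedge$ denotes the minimum of measures.

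\begin{lem}\label{lem:trunc}
For $v\in\BV$ we have $\sum_{j\ge1}\big(|DT_jv|\wedge|DR_jv|\big)(\Ob)\le c\|Dv\|$.
\end{lem}

\begin{proof}
Off $J_v$, the $j$-th term is concentrated on $\{2^j\le|v^*|\le2^{j+1}\}$, and these sets have bounded overlap. At a jump with values $a,b$, where $|a|\le|b|$, the density of the $j$-th term is at most $c\min\{2^j,|a-b|\}$. It vanishes unless $|a|/2<2^j<|b|$. If $|b|\le2|a|$, at most two indices remain. Otherwise $\sum_{2^j<|b|}2^j\le2|b|\le4|a-b|$.
\end{proof}

\section{Statement of the main results}\label{sec:results}

\begin{defi}[ICs with volume term]
The measure $\mu$ satisfies $\IC(C,\Lambda)$, with $C>0$ and $\Lambda\ge0$, if
\[
 -\int_\Om\phi\cdot d\mu\le C\int_\Om\finf(\cdot,\nabla\phi)\,dx+\Lambda\|\phi\|_{L^1}
 \qquad\text{for all }\phi\in C_c^\infty(\Om,\R^d).
\]
We set $C_*:=\inf\{C:\IC(C,\Lambda)\text{ holds for some }\Lambda\}$.
\end{defi}

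By \eqref{eq:MZ}, the inequality extends to $W^{1,1}_0$, and $C_*<\infty$. For $d=1$, condition $\IC(C,0)$ is equivalent to the ICs \eqref{eq:setIC} below, which are those of \cite{FS2}; see \cite[Theorems 4.2, 4.6]{FS1}. For $w\in\BV$ we define
\[
 \Frel[w]:=\inf\Big\{\liminf_{k\to\infty}F[w_k]:\ \Wu\ni w_k\to w\text{ in }L^1\Big\},
\]
and we define $\Frel_*[w]$ in the same way with weak-$*$ convergence.

\begin{thm}[scalar semicontinuity]\label{thm:scalar}
Let $d=1$.
\begin{enumerate}[\rm(a)]
\item $\MF$ is weakly-$*$ lower semicontinuous on $\BV$ if and only if $C_*\le1$.
\item $\MF$ is $L^1$ lower semicontinuous on $\BV$ if and only if $F$ is bounded below in some $L^1$ neighborhood of $u_0$. In this case $\Frel=\MF$. Otherwise $\Frel\equiv-\infty$.
\item If $\MF$ is $L^1$ lower semicontinuous, then $\IC(1,\Lambda)$ holds for some $\Lambda$. Under \eqref{D} the converse is true.
\end{enumerate}
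\end{thm}

In \cite{FS2} the measures $\mu_\pm$ in \eqref{eq:F} need not be mutually singular. Our method covers this case too. As usual, $A^1$ and $A^+$ denote the measure-theoretic interior and closure of $A$, and $\nu_A$ is its inward normal.

\begin{cor}[pairs of measures]\label{cor:pairs}
Let $d=1$, let $f$ be continuous, and let $\mu_\pm\ge0$ be admissible. Assume
\begin{equation}\label{eq:setIC}
 \mu_\mp(A^+)-\mu_\pm(A^1)\le C\int_{\partial^*A}\finf(\cdot,\pm\nu_A)\,d\HH
\end{equation}
for both choices of sign and all $A\Subset\Om$ of finite perimeter. If $C=1$ and \eqref{D} holds, then $\MF$ is $L^1$ lower semicontinuous. If $C<1$, then $\MF$ has a minimizer, whether or not \eqref{D} holds.
\end{cor}

Theorems 3.4 and 3.6 of \cite{FS2} are these two assertions under the hypothesis \eqref{H4}, which says that $g$ is bounded.

\begin{thm}[optimality of \eqref{D}]\label{thm:sharp}
Let $d=1$ and $f=f(\xi)$. Suppose that, for some unit vector $e$,
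\[
 \int_1^\infty\big(\finf(se)-f(se)\big)_+^2\,\frac{ds}{s^2}=\infty .
\]
Then for all $\Om$ and $u_0$ there is an admissible $\mu\le0$ which satisfies $\IC(1,0)$ and for which $\Frel\equiv-\infty$. In particular, $\MF$ is $L^1$ lower semicontinuous at no point.
\end{thm}

Suppose that $f$ is a convex non-decreasing function of a norm. Then $g(s)=(\finf(se)-f(se))_+$, where $e$ maximizes that norm on the unit sphere. For these integrands, \eqref{D} is therefore \emph{necessary and sufficient} for $\IC(1,0)$ to imply $L^1$ semicontinuity. We do not claim that \eqref{D} is necessary for every individual anisotropic or $x$-dependent integrand. For those, the exact criterion is Theorem \ref{thm:scalar}(b).

We turn to arbitrary $d$. At a point $x$ of a rectifiable set with normal $\nu$, put
\[
 \Psi_x(a,b):=\inf_{z\in\R^d}\big\{\finf(x,(a-z)\otimes\nu)+\finf(x,(z-b)\otimes\nu)+\theta(x)\cdot z\big\}.
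\]
Thus a jump may pass through an intermediate value $z$, and $\mu$ acts on this value. The expression is invariant under $(a,b,\nu)\mapsto(b,a,-\nu)$. We define
\begin{align*}
 \MG[w]&:=f(\cdot,Dw)(\Ob)+\int_\Om w^*\cdot d\mu,\\
 \MR[w]&:=f(\cdot,Dw)(\Ob\setminus J_w)+\int_{\Om\setminus J_w}w^*\cdot d\mu+\int_{J_w}\Psi_x(w^\oplus,w^\ominus)\,d\HH .
\end{align*}
Here $J_w$ includes the jumps on $\partial\Om$, where $\theta=0$ and hence $\Psi_x(a,b)=\kappa(a-b)$. The choice $z=w^*$ shows $-\infty\le\MR\le\MG$, and both functionals equal $F$ on $\Wu$. For $d=1$, the choices $z=w^\pm$ show $\MR\le\MF$.

\begin{thm}[vectorial relaxation, semicontinuity, and existence]\label{thm:vector}
Let $d\ge1$.
\begin{enumerate}[\rm(a)]
\item If $C_*\le1$, then $\MR$ is finite and $\Frel_*=\MR$ on $\BV$. If $C_*>1$, then $\Frel_*\equiv-\infty$.
\item If $\IC(1,\Lambda)$ holds for some $\Lambda$, then $\MR$ is weakly-$*$ lower semicontinuous on $\BV$.
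\item If $C_*<1$, then $\MR$ is $L^1$ lower semicontinuous and equals $\Frel$. If $\IC(C,0)$ holds with $C<1$, then $\MR$ has a minimizer in $\BV$, and $\min\MR=\inf F$.
\item If $\finf(x,\xi)=|\xi|$, and if \eqref{H4} and $\IC(1,\Lambda)$ hold, then $\MR$ is $L^1$ lower semicontinuous and equals $\Frel$.
\end{enumerate}
\end{thm}

If $|\mu|(B_r(x))\le cr^{N-\gamma}$ with $\gamma<1$, then $\theta=0$, and $C_*=0$ by Lemma \ref{lem:diffuse}(a). So the unmodified functional $\MG=\MR$ is $L^1$ lower semicontinuous, which answers the question in \cite{FS2}. In the vectorial counterexample of that paper, $\finf=|\cdot|$, $\theta=(0,-2\vartheta)$, and the jump goes from $(-1,0)$ to $(1,0)$. Its correct energy is $\Psi=2\sqrt{1-\vartheta^2}$ rather than $2$.

The restriction on $\finf$ in (d) cannot be omitted.

\begin{examp}[failure in the vectorial borderline case]\label{ex}
Let $N=d=2$, $f(\xi)=\max\{|\operatorname{tr}\xi|,\frac14|\xi|\}$, and $u_0(x)=-x$ on $\Om$. There is an admissible $\mu$ satisfying $\IC(1,0)$ such that $F$ is bounded below, but is not $L^1$ lower semicontinuous on $\Wu$.
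\end{examp}

Our last result needs no IC.

\begin{thm}[recovery sequences]\label{thm:rec}
We have $\Frel\le\Frel_*\le\MR$ on $\BV$.
\end{thm}

\section{Lower semicontinuity and existence theory for $\MR$}\label{sec:vector}

Let $\MR_C$ denote the functional $\MR$ for the integrand $C\finf$ and boundary datum $0$. Theorem \ref{thm:rec}, applied to these data, shows that $\IC(C,\Lambda)$ implies
\begin{equation}\label{eq:ICBV}
 C\finf(\cdot,D\phi)(\Ob)+\int\phi^*\cdot d\mu\ \ge\ \MR_C[\phi]\ \ge\ -\Lambda\|\phi\|_{L^1}
 \qquad\text{for all }\phi\in\BV .
\end{equation}

\subsection{The jump energy}

\begin{lem}\label{lem:Psi}
Let $C_*\le1$. At $\HH$-a.e.\ point $x$ of any graph $\Gamma$, the function $\Psi_x$ is finite, convex, and $L$-Lipschitz in each variable. It satisfies $\Psi_x(a,a)=\theta\cdot a$ and
\begin{equation}\label{eq:Psibound}
 |\Psi_x(a,b)-\kappa(a-b)|\le c|\theta|(|a|+|b|).
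\end{equation}
If $d=1$, then $\MR=\MF$.
\end{lem}

\begin{proof}
For $C>1$, test $\IC(C,\Lambda)$ with layers for $p=q=\eta z$, where $\eta\ge0$ and $z\in\mathbb{Q}^d$. By \eqref{eq:layer}, and letting $C\downarrow1$, we get $\kappa(z)+\kappa(-z)+\theta\cdot z\ge0$ for all $z$, almost everywhere on $\Gamma$. Thus $\Psi_x(0,0)=0$. Finiteness, convexity, and the Lipschitz bound now follow from the definition. So does the identity $\Psi_x(a+y,b+y)=\Psi_x(a,b)+\theta\cdot y$.

If $|\theta|\ge\alpha$, then \eqref{eq:Psibound} follows from the Lipschitz bound. If $|\theta|<\alpha$, the expression minimized in $\Psi_x$ is at least $\alpha(|z|-|a|-|b|)$, so only $|z|\le c(|a|+|b|)$ matter. For these $z$ it is at least $\kappa(a-b)-c|\theta|(|a|+|b|)$, by subadditivity. The choice $z=a$ gives the opposite bound.

For $d=1$ the expression is bounded below and piecewise affine in $z$, with kinks only at $a$ and $b$. Hence $\Psi_x(a,b)=\kappa(a-b)+\min\{\theta a,\theta b\}$, which means $\MR=\MF$.
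\end{proof}

For $C_*\le1$ we can thus write $\MR[w]=\mathsf r[w](\Ob)$ with the measures
\begin{align*}
 \mathsf r[w]&:=f(\cdot,Dw)\res\Ob+m[w],\\
 m[w]&:=(w^*\cdot\mu)\res(\Om\setminus J_w)+\big(\Psi_x(w^\oplus,w^\ominus)-\kappa([w])\big)\HH\res J_w .
\end{align*}
The lemma gives $|m[w]|\le c|w|^*|\mu|$, so $\MR$ is finite. It also gives $\mathsf r[w]\res\Gamma=\Psi_x(w^\oplus,w^\ominus)\HH\res\Gamma$ in $\Om$, for every graph $\Gamma$.

\subsection{Uniformly bounded sequences}

\begin{prop}\label{prop:bdd}
Let $C_*\le1$, and let $w_k\to w$ weakly-$*$ with $|w_k-u_0|\le M$. Then every weak-$*$ accumulation point of the bounded sequence $\mathsf r[w_k]$ is $\ge\mathsf r[w]$. In particular, $\liminf_k\MR[w_k]\ge\MR[w]$.
\end{prop}

\begin{proof}
The functions $w_k^*$ and the $|\mu|$-densities of $m[w_k]$ are dominated by $c(|u_0|^*+M)\in L^1(|\mu|)$. After passing to a subsequence, $w_k^*\rightharpoonup z$ in $L^1(|\mu|)$, $m[w_k]\to m$ setwise, and $\lambda_k:=f(\cdot,Dw_k)\res\Ob\to\lambda$ weakly-$*$. We must show $\lambda+m\ge\mathsf r[w]$.

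Theorem \ref{thm:KR} gives
\begin{equation}\label{eq:lambda}
 \lambda\ge f(\cdot,Dw)\res\Ob,
\end{equation}
which proves the claim on $\partial\Om$. Let $S$ be the part in $\Om$ of a countable union of graphs that covers $J_w$ and all $J_{w_k}$ up to an $\HH$-null set. Split $\Om\setminus S$ into disjoint Borel sets $X,Y$ with
\begin{equation}\label{eq:XY}
 |\mu|\res X\ll\LN+|Dw|\qquad\text{and}\qquad(\LN+|Dw|)(Y)=0 .
\end{equation}
On $X\cup Y$ we have $m=z\cdot\mu$ and $m[w]=w^*\cdot\mu$.

\emph{Step 1: the set $S$.} Fix one of the graphs $\Gamma=\{\ell=0\}$ and work in $\Om$. Along a further subsequence, the restrictions of $\lambda_k$ to $\{\ell>0\}$, $\Gamma$, and $\{\ell<0\}$ converge weakly-$*$ to $\lambda^\oplus$, $\lambda^0$, and $\lambda^\ominus$. The traces are dominated, so we may also assume $w_k^\oplus\rightharpoonup p$ and $w_k^\ominus\rightharpoonup q$ in $L^1(\Gamma\cap\Om)$. Passing to the limit in $D(\1_{\{\ell>0\}}w_k)=Dw_k\res\{\ell>0\}+w_k^\oplus\otimes\nu\,\HH\res\Gamma$ gives
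\begin{equation}\label{eq:side}
 Dw_k\res\{\ell>0\}\ \overset{*}{\rightharpoonup}\ Dw\res\{\ell>0\}+(w^\oplus-p)\otimes\nu\,\HH\res\Gamma .
\end{equation}

Let $\varphi(x,\cdot)$ be the convex envelope of $\finf(x,\cdot)$. It is positively $1$-homogeneous. It is also continuous in $(x,\xi)$, because $\finf(y,\cdot)/\finf(x,\cdot)\to1$ uniformly as $y\to x$. We have $f\ge(1-\eps/\alpha)\varphi-M_\eps$. Apply Reshetnyak's semicontinuity theorem \cite[Theorem 2.38]{AFP} to \eqref{eq:side}, with integrands $\eta\varphi$ for $0\le\eta\in C_c(\Om)$. Then restrict the resulting inequality of measures to $\Gamma$ and let $\eps\to0$. By Theorem \ref{thm:KK}, this and the same argument on $\{\ell<0\}$ yield
\[
 \lambda^\oplus\res\Gamma\ge\kappa(w^\oplus-p)\HH\res\Gamma,\qquad
 \lambda^\ominus\res\Gamma\ge\kappa(q-w^\ominus)\HH\res\Gamma .
\]
The functionals $(p,q)\mapsto\int_\Gamma\eta\Psi_x(p,q)\,d\HH$ are convex and Lipschitz on $L^1$, and hence weakly lower semicontinuous. Therefore $\lambda^0+m\res\Gamma\ge\Psi_x(p,q)\HH\res\Gamma$. Subadditivity of $\kappa$ gives
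\[
 \kappa(w^\oplus-p)+\Psi_x(p,q)+\kappa(q-w^\ominus)\ge\Psi_x(w^\oplus,w^\ominus).
\]
Adding the three inequalities of measures proves the claim on $\Gamma$.

\emph{Step 2: the set $X$.} Off $J_w$, the measure $\LN+|Dw|$ vanishes on sets of finite $\HH$ measure \cite[Proposition 3.92]{AFP}. Lemma \ref{lem:diffuse}(b), applied to $|\mu|\res X$ and $w_k-w$, gives $z=w^*$ on $X$. The claim on $X$ now follows from \eqref{eq:lambda}.

\emph{Step 3: the set $Y$.} Fix $C>1$ and $0\le\eta\in C_c^\infty(\Om)$. Inequality \eqref{eq:ICBV} for $\phi=\eta(w_k-w)$ gives
\[
 \int\eta(w-w_k)^*\cdot d\mu\le C\int\eta\,d\finf(\cdot,Dw_k)+CL\int\eta\,d|Dw|+o(1).
\]
Since $\finf\le Cf+\mathrm{const}$, it follows that $(w^*-z)\cdot\mu\le C^2\lambda+c_C(|Dw|+\LN)$ in $\Om$. Restricting to $Y$ and letting $C\downarrow1$, we obtain $\lambda+z\cdot\mu\ge w^*\cdot\mu=\mathsf r[w]$ on $Y$.
\end{proof}

\subsection{Weak-$*$ lower semicontinuity}

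\begin{prop}\label{prop:weak}
Let $C_*\le1$ and $w_k\to w$ weakly-$*$. Then $\liminf_k\MR[w_k]\ge\MR[w]$ in each of the following cases: {\rm(i)} $\IC(1,\Lambda)$ holds; {\rm(ii)} all $w_k$ lie in $\Wu$; {\rm(iii)} $d=1$.
\end{prop}

\begin{proof}
Put $v_k=w_k-u_0$, $v=w-u_0$, and $E[\phi]:=\MR[u_0+\phi]-F[u_0]$. Explicitly,
\[
 E[\phi]=\int_\Om\big(f(\cdot,\nabla u_0+\nabla\phi)-f(\cdot,\nabla u_0)\big)dx+\finf(\cdot,D^c\phi)(\Om)
 +\int_{J_\phi}\Psi_x\big(\tfrac12[\phi],-\tfrac12[\phi]\big)d\HH+\int\phi^*\cdot d\mu .
\]
The last term is linear. The other three integrands are $L$-Lipschitz functions of the respective part of $D\phi$, and they vanish at $0$. Any such function $h$ satisfies $|h(a+b)-h(a)-h(b)|\le2L\min\{|a|,|b|\}$. So $E$ is norm continuous, and Lemma \ref{lem:trunc} gives
\begin{equation}\label{eq:almostadd}
 \sum_{j\ge1}\big|E[v_k]-E[T_jv_k]-E[R_jv_k]\big|\le c\|Dv_k\|\le c' .
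\end{equation}

We claim that $\delta_j:=\inf_kE[R_jv_k]$ satisfies $\liminf_j\delta_j\ge0$. Let $\phi=R_jv_k$. For each $\eps>0$ there is $\Lambda_\eps$, independent of $j$ and $k$, with $\MR_1[\phi]\ge-\eps\|D\phi\|-\Lambda_\eps\|\phi\|_{L^1}$. In case (i) this is \eqref{eq:ICBV} with $C=1$. In cases (ii) and (iii) it follows from \eqref{eq:ICBV} with $C$ slightly above $1$, because there $\MR_C[\phi]=\MR_1[\phi]+(C-1)\finf(\cdot,D\phi)(\Ob)$. With \eqref{eq:basic} we obtain
\[
 E[\phi]\ge-2\eps\|D\phi\|-\Lambda_\eps\|\phi\|_{L^1}-\int_{\{\phi\ne0\}}(M_\eps+\beta+2L|\nabla u_0|)\,dx .
\]
The norms $\|DR_jv_k\|$ are bounded. Since $(v_k)$ is equi-integrable, the last two terms tend to $0$ as $j\to\infty$, uniformly in $k$. This proves the claim.

Now average \eqref{eq:almostadd} over $n<j\le2n$, and apply Proposition \ref{prop:bdd} to each sequence $(u_0+T_jv_k)_k$. This gives
\[
 \liminf_kE[v_k]\ge\frac1n\sum_{j=n+1}^{2n}\big(E[T_jv]+\delta_j\big)-\frac{c'}n .
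\]
As $T_jv\to v$ in norm, letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Relaxation, coercivity, and existence}

\begin{proof}[Proof of Theorem \ref{thm:vector}\,{\rm(a)--(c)}]
Part (b) and the first half of (a) follow from Proposition \ref{prop:weak} and Theorem \ref{thm:rec}.

Suppose $1<C'<C<C_*$. Then there are $\phi_j\in C_c^\infty(\Om,\R^d)$ with $\int\finf(\cdot,\nabla\phi_j)\,dx=1$ and $-\int\phi_j\cdot d\mu>C+j\|\phi_j\|_{L^1}$. The left-hand side is bounded by \eqref{eq:MZ}, so $\phi_j\to0$ weakly-$*$. Given $w\in\BV$, take $\Wu\ni w_j\to w$ weakly-$*$. From $f\le C'\finf+\mathrm{const}$ and the Lipschitz bound, $F[w_j+t\phi_j]\le c-(C-C')t$ for all $t>0$, with $c$ independent of $j$ and $t$. Hence $\Frel_*[w]=-\infty$.

For (c), suppose that $\IC(C,\Lambda)$ holds and $C<C'<1$. From $f\ge C'\finf-\mathrm{const}$ we get
\[
 \MR[u_0+v]\ge(C'-C)\alpha\|Dv\|-\Lambda\|v\|_{L^1}-c,
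\]
first for $v\in W^{1,1}_0$ and then, by Theorem \ref{thm:rec}, for all $v\in\BV$. So $L^1$-convergent sequences with $\MR$ bounded above converge weakly-$*$, and (b) applies to them. If $\Lambda=0$, minimizing sequences are bounded in $\BV$, and the direct method yields a minimizer. The identities $\Frel=\MR$ and $\min\MR=\inf F$ follow from Theorem \ref{thm:rec}.
\end{proof}

\subsection{The borderline IC for the Euclidean norm}

\begin{proof}[Proof of Theorem \ref{thm:vector}\,{\rm(d)}]
By the Hahn--Banach theorem, $\mu=\Div\sigma+h\LN$ in $\Om$ with $|\sigma|\le1$ and $|h|\le\Lambda$. The $h$-term is $L^1$ continuous, so we assume $h=0$.

For $\phi\in\BV$ define the pairing $(\sigma,D\phi):=\Div(\sigma^T\phi)-\phi^*\cdot\mu$, with the divergence taken in $\R^N$. It equals $\sigma\cdot\nabla\phi$ for $\phi\in W^{1,1}_0$. By Lemma \ref{lem:strict} it is a measure with $|(\sigma,D\phi)|\le|D\phi|$ in general. By \cite{ACM,CDC}, on a graph in $\Om$ the field $\sigma$ has normal traces $\sigma^\oplus,\sigma^\ominus\in\R^d$ of length at most $1$. They satisfy $\theta=\sigma^\oplus-\sigma^\ominus$, and the pairing has density $\frac12(\sigma^\oplus+\sigma^\ominus)\cdot[\phi]$ on the graph. In particular, the pairing vanishes where $|\theta|=2$.

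With $M$ from \eqref{H4}, put
\[
 \mathsf e[\phi]:=\mathsf r[u_0+\phi]-u_0^*\cdot\mu-\Div(\sigma^T\phi)+(M+|\nabla u_0|)\LN\res\Om .
\]
This measure has mass $\MR[u_0+\phi]+\mathrm{const}$, and it depends continuously on $\phi$ in norm. For $\phi\in W^{1,1}_0$ it has a density which is at least $|\nabla\phi|-\sigma\cdot\nabla\phi\ge0$.

By Theorem \ref{thm:rec}, it suffices to consider $W^{1,1}_0\ni v_k\to v\in\BV$ in $L^1$ with $\mathsf e[v_k]\to\mathsf e$ weakly-$*$, and to prove $\mathsf e[v](\Ob)\le\mathsf e(\Ob)$. Choose $S,X,Y$ for $w=u_0+v$ as in \eqref{eq:XY}. The measure $\mathsf e[v]$ vanishes on $Y$. On $S\cap\{|\theta|=2\}$ it is non-positive, since $z=-t\theta$ with $t\to\infty$ gives $\Psi_x(a,b)\le\frac12\theta\cdot(a+b)$. It therefore suffices to prove $\mathsf e[v](Z_n)\le\mathsf e(Z_n)$ for the sets
\[
 Z_n:=\partial\Om\cup X\cup\big(S\cap\{|\theta|\le2-\tfrac1n\}\big).
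\]

\emph{Step 1: a level-set estimate.} Let $P_j$ be the nearest-point projection onto $\overline B_{2^j}\subset\R^d$. Where $|v_k|>2^j$, we have $\nabla P_jv_k=t(\nabla v_k-\xi)$ with $0<t<1$. Here $\xi$ is the component of $\nabla v_k$ in the direction of $v_k$, so $|\xi|\le|\nabla v_k|$. Thus $\sigma\cdot\nabla P_jv_k\ge\sigma\cdot\nabla v_k-|\nabla v_k|$ there, and consequently
\[
 \1_{\{|v_k|\le2^j\}}|\nabla v_k|\,\LN\le\mathsf e[v_k]+(\sigma\cdot\nabla P_jv_k)\LN .
\]
The mass of the right-hand side is at most $c+2^j|\mu|(\Om)$. Along a subsequence and for every $j$, the left-hand side converges weakly-$*$ to some $\gamma_j$, and $P_jv_k^*\rightharpoonup z_j$ in $L^1(|\mu|)$. By the definition of the pairing,
\begin{equation}\label{eq:gamma}
 \gamma_j\le\mathsf e+|Dv|+|(P_jv)^*-z_j|\,|\mu| .
\end{equation}

\emph{Step 2: $\sup_j\gamma_j(Z_n)<\infty$.} For each $\Phi\in C^1_c(\R^d)$, the sequence $\Phi(v_k)$ is bounded in $\BV$ by Step 1. By Lemma \ref{lem:diffuse}(b), $v_k^*\to v^*$ in $|\mu|\res X$-measure. So the last term of \eqref{eq:gamma} vanishes on $X$, as it does on $\partial\Om$.

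On a graph, let $\zeta\ge|z_j|$ be a weak limit of the traces of $\min\{|v_k|,2^j\}$. Using \eqref{eq:side} on both sides of the graph for these scalar functions, we find $\gamma_j\ge2(\zeta-|v|^*)\HH$ there. Together with \eqref{eq:gamma}, this gives
\[
 (1-\tfrac12|\theta|)\gamma_j\le\mathsf e+|Dv|+2|v|^*|\mu|\qquad\text{on }S .
\]
The asserted bound follows.

\emph{Step 3: conclusion.} Since $\mathsf e[v_k]\ge0$, the chain rule gives
\[
 \mathsf e[T_jv_k]\le\mathsf e[v_k]+c\big(\1_{\{2^j<|v_k|\le2^{j+1}\}}|\nabla v_k|+\1_{\{|v_k|>2^j\}}(1+|\nabla u_0|)\big)\LN .
\]
Proposition \ref{prop:bdd} applies to $(u_0+T_jv_k)_k$, and the divergence terms converge. Hence
\[
 \mathsf e[T_jv]\le\mathsf e+c(\gamma_{j+1}-\gamma_j)+c\1_{\{|v|\ge2^j\}}(1+|\nabla u_0|)\LN .
\]
The numbers $\gamma_j(Z_n)$ are non-decreasing and bounded in $j$. Evaluating on $Z_n$ and letting $j\to\infty$ completes the proof.
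\end{proof}

\section{$L^1$ lower semicontinuity in the scalar case}\label{sec:scalar}

Let $d=1$ and $\ME[\phi]:=\MF[u_0+\phi]-\MF[u_0]$. Let $\ME^\infty$ be the same functional for the integrand $\finf$ and boundary datum $0$. The decisive property is
\begin{equation}\tag{Z}\label{Z}
 \liminf_j\ME[\phi_j]\ge0\qquad\text{whenever }\phi_j\in\BV\text{ and }\|\phi_j\|_{L^1}+|\{\phi_j\ne0\}|\to0 .
\end{equation}
In the next two lemmas, $\mu_\pm$ need not be mutually singular.

\begin{lem}\label{lem:Z}
If $\MF$ is weakly-$*$ lower semicontinuous and \eqref{Z} holds, then $\MF$ is $L^1$ lower semicontinuous.
\end{lem}

\begin{proof}
Put $T^M(s)=\max\{-M,\min\{s,M\}\}$ and $R^M(s)=s-T^M(s)$. Both maps are non-decreasing, so they commute with $v\mapsto v^\pm$ and preserve the signs of jumps. The diffuse derivatives of $T^Mv$ and $R^Mv$ are mutually singular. Hence $\ME[v]=\ME[T^Mv]+\ME[R^Mv]$.

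Let $v_k\to v\in\BV$ in $L^1$ with $\ME[v_k]$ bounded above. By \eqref{Z} and equi-integrability, $\delta_M:=\inf_k\ME[R^Mv_k]$ satisfies $\liminf_{M\to\infty}\delta_M\ge0$. For large fixed $M$, the values $\ME[T^Mv_k]$ are thus bounded above. Their measure terms are bounded, so by (H1) the sequence $(T^Mv_k)_k$ is bounded in $\BV$. Therefore
\[
 \liminf_k\ME[v_k]\ge\ME[T^Mv]+\delta_M=\ME[v]-\ME[R^Mv]+\delta_M .
\]
Finally, $|\ME[R^Mv]|\le c\|DR^Mv\|\to0$ as $M\to\infty$.
\end{proof}

\begin{lem}\label{lem:D}
If \eqref{D} holds and $\ME^\infty\ge-\Lambda\|\cdot\|_{L^1}$ on $\BV$, then \eqref{Z} holds.
\end{lem}

\begin{proof}
For $t\ge0$ let $\omega(t):=\sup_{x\in\Om,\,\xi\ne0}(\finf-f-t)_+/\finf$. This function is convex, continuous, and non-increasing, with values in $[0,1]$, and
\begin{equation}\label{eq:omega}
 f\ge(1-\omega(t))\finf-t\qquad\text{for all }t\ge0 .
\end{equation}
For $t\ge g(1)$, a dyadic decomposition in $|\xi|$ gives $\alpha\,\omega(t)\le\sum_{j\ge0}2^{-j}(g(2^{j+1})-t)_+$. Since $g$ is non-decreasing, \eqref{D} yields
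\[
 I:=\int_0^\infty\omega\,dt\le g(1)+\frac1{2\alpha}\sum_{j\ge0}2^{-j}g(2^{j+1})^2<\infty .
\]

For $K>0$ put $\Theta(s):=\int_0^s(1-\omega(K|t|))\,dt$. Then $\Theta\in C^1$, $0\le\Theta'\le1$, and $|\Theta(s)-s|\le I/K$. Let $\phi\in\BV$. Inequality \eqref{eq:omega} with $t=K|\phi(x)|$ gives
\[
 f(\cdot,\nabla\phi)\ge\finf(\cdot,\nabla\Theta(\phi))-K|\phi| .
\]
The chain rule gives $\finf(\cdot,D^s\phi)\ge\finf(\cdot,D^s\Theta(\phi))$. Moreover, $\Theta(\phi)^\pm=\Theta(\phi^\pm)$ differs from $\phi^\pm$ by at most $I/K$. Adding up, we obtain
\[
 \ME[\phi]\ge\ME^\infty[\Theta(\phi)]-K\|\phi\|_{L^1}-\frac IK(\mu_++\mu_-)(\Om)-\int_{\{\phi\ne0\}}(\beta+2L|\nabla u_0|)\,dx .
\]
The first term on the right is at least $-\Lambda\|\phi\|_{L^1}$. Insert $\phi=\phi_j$, let $j\to\infty$, and then let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
(a) If $C_*\le1$, use Lemma \ref{lem:Psi} and Proposition \ref{prop:weak}(iii). Conversely, weak-$*$ semicontinuity gives $\Frel_*\ge\MF>-\infty$, so $C_*\le1$ by Theorem \ref{thm:vector}(a).

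(b) The functional $\Frel$ is $L^1$ lower semicontinuous, and $\Frel\le\MF$ by Theorem \ref{thm:rec}. Suppose that \eqref{Z} fails, say $\ME[\phi_j]\le-\eps$ along a sequence as in \eqref{Z}. For $v\in W^{1,1}_0$ we have
\[
 \ME[v+\phi_j]\le\ME[v]+\ME[\phi_j]+2L\int_{\{\phi_j\ne0\}}|\nabla v|\,dx .
\]
Hence $\Frel\le F-\eps$ on $\Wu$. Relaxing this inequality gives $\Frel\le\Frel-\eps$, so $\Frel\equiv-\infty$. The same conclusion holds if $C_*>1$.

Thus either $\Frel\equiv-\infty$, or both \eqref{Z} and $C_*\le1$ hold. In the latter case, $\MF$ is $L^1$ lower semicontinuous by (a) and Lemma \ref{lem:Z}, and so $\Frel=\MF$. Finally, $\Frel[u_0]>-\infty$ means exactly that $F$ is bounded below near $u_0$.

(c) Semicontinuity at $u_0$ gives $\ME[\phi]\ge-1$ for $\|\phi\|_{L^1}\le\delta$, with some $\delta>0$. Convexity gives $\ME\le\ME^\infty$, and homogeneity then yields $\IC(1,1/\delta)$. Conversely, $\IC(1,\Lambda)$ gives $\ME^\infty=\MR_1\ge-\Lambda\|\cdot\|_{L^1}$ by \eqref{eq:ICBV}. Now apply (a) and Lemmas \ref{lem:D} and \ref{lem:Z}.
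\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
The integrand $f_t:=\max\{f,\finf-t\}$ is continuous and convex, has recession function $\finf$, and satisfies (H1) and \eqref{H4}. By \cite[Theorem 3.4]{FS2} its functional is lower semicontinuous. By \eqref{eq:omega} we have $0\le f_t-f\le\beta\omega(t)|\xi|$, and $\omega(t)\to0$ by (H3). These functionals therefore converge to $\MF$ uniformly on bounded subsets of $\BV$, and $\MF$ is weakly-$*$ lower semicontinuous.

By \cite[Remark 4.3]{FS1}, the ICs \eqref{eq:setIC} imply $\ME^\infty[\phi]\ge(1-C)\finf(\cdot,D\phi)(\Ob)$. For $C=1$ we conclude with Lemmas \ref{lem:D} and \ref{lem:Z}. For $C<1$, this inequality and \eqref{eq:basic} give coercivity, as already noted in \cite{FS2}, and the direct method applies.
\end{proof}

\section{Counterexamples in case of the borderline IC}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
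Choose coordinates with $e=e_N$ and $0\in\Om$. Let $\Sigma\subset\Om$ be a small closed disc in $\{x_N=0\}$, which is a point if $N=1$. Put
\[
 \mu:=-\big(\finf(e)+\finf(-e)\big)\HH\res\Sigma .
\]
For $\phi\in C_c^\infty(\Om)$ we have $\int_{\{\pm x_N<0\}}\nabla\phi_+\,dx=\pm e\int_{\{x_N=0\}}\phi_+\,d\HH$. Jensen's inequality on the two half-spaces gives $\IC(1,0)$.

The function $G(s):=s\finf(e)-f(se)+f(0)$ is concave, Lipschitz, and non-decreasing, with $G(0)=0$. By hypothesis, $\int_0^\infty(G/s)^2ds=\infty$. Hardy's inequality thus gives $I_k:=\int_0^k(G')^2ds\to\infty$. Define the non-increasing functions
\[
 b_k:=I_k^{-3/4}G'\1_{(0,k)},\qquad s_k(r):=|\{b_k>r\}|\quad\text{for }r>0 .
\]
Then $s_k\le k$, and $s_k(r)=0$ for $r\ge cI_k^{-3/4}$. By Fubini's theorem,
\[
 \int_0^\infty G(s_k(r))\,dr=\int_0^\infty G'b_k\,ds=I_k^{1/4},\qquad
 \int_0^\infty r\,s_k(r)\,dr=\frac12\int_0^\infty b_k^2\,ds=\frac12I_k^{-1/2}.
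\]
Let $h_k(t):=\int_{-t}^\infty s_k\,dr$ for $t\le0$ and $h_k(t):=0$ for $t>0$. Then $\|h_k\|_{L^1}=\frac12I_k^{-1/2}$. Fix a smooth function $\eta\not\equiv0$ supported in $\Sigma$ with $0\le\eta\le1$, and set $\phi_k(x):=\eta(x')h_k(x_N)$. For large $k$ these functions are supported in $\Om$, and $\|\phi_k\|_{L^1}+|\{\phi_k\ne0\}|\to0$.

In $\ME[\phi_k]$, the jump on $\Sigma$ and the measure term add up to $-\finf(e)h_k(0)\int\eta\,dx'$. For $x_N<0$, convexity gives
\[
 f(\nabla\phi_k)-f(0)\le\eta\,\big(\finf(e)h_k'-G(h_k')\big)+L|\nabla\eta|h_k .
\]
Since $\int_{-\infty}^0h_k'\,dt=h_k(0)$, the terms with $\finf(e)$ cancel. We arrive at
\[
 \ME[\phi_k]\le-I_k^{1/4}\int\eta\,dx'+cI_k^{-1/2}+2L\int_{\{\phi_k\ne0\}}|\nabla u_0|\,dx\to-\infty .
\]
Theorem \ref{thm:scalar}(b) now gives $\Frel\equiv-\infty$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex}]
We construct closed sets $A_k$ inductively, starting from $A_0=\emptyset$. At stage $k$, choose finitely many disjoint closed discs $\overline B_{r_i}(x_i)\subset\Om\setminus A_{k-1}$ with $r_i\le1/k$ that cover $\Om\setminus A_{k-1}$ up to measure $1/k$. Let $\delta_k$ be their smallest radius. Obtain $A_k$ by adding to $A_{k-1}$ the \emph{cores} $\overline B_{\varrho_kr_i}(x_i)$. Here $0<\varrho_k<\frac12$ is so small that these cores have
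\[
 \text{total perimeter}\le2^{-k}\delta_k,\qquad
 \text{total area}\le2^{-k}\min\{|\Om|/2,\varrho_1^{5/2},\dots,\varrho_{k-1}^{5/2}\}.
\]
Put $A:=\bigcup_kA_k$, $s:=1-2\cdot\1_A$, and $\mu:=Ds$.

A core of stage $k$ has distance at least $\delta_k/2$ from all other cores of stage at most $k$. Among the cores that meet a disc $B_r(x)$, pick one of minimal stage. Its boundary has length at most $2\pi r$ in $B_r(x)$. Every other core that meets $B_r(x)$ belongs to a stage $k$ with $\delta_k\le4r$. Hence $|\mu|(B_r(x))\le2(2\pi+4)r$, and $\mu$ is admissible.

We have $-\int\phi\cdot d\mu=\int s\Div\phi\,dx\le\int f(\nabla\phi)\,dx$, which is $\IC(1,0)$. On $\Wu$, with a constant $c_0$,
\[
 F[w]=c_0+\int_\Om\big(f(\nabla w)-s\Div w\big)\,dx\ge c_0 .
\]
For $w=u_0$ the integrand is $0$ on $A$ and $4$ elsewhere. Thus $F[u_0]\ge c_0+2|\Om|$.

On each disc $B_{r_i}(x_i)$ of stage $k$, put
\[
 w_k(x):=-x_i-r_i\,y\,\max\{|y|,\varrho_k\}^{-5/2},\qquad\text{where }y=(x-x_i)/r_i,
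\]
and put $w_k:=u_0$ elsewhere. Then $w_k\in\Wu$ is Lipschitz with $|\nabla w_k|\le c\varrho_k^{-5/2}$. Since $|y|^{-3/2}$ is integrable on $B_1$, we have $\|w_k-u_0\|_{L^1}\le c/k$.

On the cores of stage $k$, $\nabla w_k$ is a negative multiple of the identity, so $f(\nabla w_k)=-\Div w_k$. On the surrounding annuli, $\nabla w_k$ is symmetric with eigenvalues $\frac32|y|^{-5/2}$ and $-|y|^{-5/2}$. Since $\frac12>\frac{\sqrt{13}}8$, we have $f(\nabla w_k)=\Div w_k$ there. So the integrand vanishes except on the uncovered set and on $A\setminus A_k$. This gives
\[
 F[w_k]\le c_0+\frac4k+c\varrho_k^{-5/2}|A\setminus A_k|\le c_0+\frac4k+c2^{-k}\to c_0<F[u_0].\qedhere
\]
\end{proof}

\section{Construction of recovery sequences}\label{sec:rec}

The first step is a variant of the standard strict approximation with prescribed boundary values.

\begin{lem}\label{lem:strict}
For every $w\in\BV$ there are $w_k\in\Wu$ with $w_k\to w$ area-strictly in $\Om'$ and $w_k^*\to w^*$ in $L^1(|\mu|)$. In particular, $F[w_k]\to\MG[w]$.
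\end{lem}

\begin{proof}
By truncation and \eqref{eq:MZ}, we may assume that $v=w-u_0$ is bounded. Given a compact set $K\subset\Om$, choose a smooth partition of unity $\zeta_0,\dots,\zeta_n$ near $\Ob$. We require that $\zeta_0\in C_c^\infty(\Om)$, that $\zeta_0=1$ on $K$, and that the other $\zeta_i$ are supported in boundary charts. Let $\psi_{0,k}$ be radial mollifiers. For $i\ge1$, let $\psi_{i,k}$ be mollifiers shifted so that $\zeta_i(v*\psi_{i,k})\in C_c^\infty(\Om,\R^d)$. Put
\[
 w_k:=u_0+\sum_i\zeta_i\,(v*\psi_{i,k}).
\]
Since $\sum_i\nabla\zeta_i=0$ on $\Om$, we have $\nabla w_k-\sum_i\zeta_i(Dw*\psi_{i,k})\to0$ in $L^1(\Om)$. Jensen's inequality gives
\[
 \limsup_k\int_\Om\sqrt{1+|\nabla w_k|^2}\,dx\le|(\LN,Dw)|(\Ob),
\]
so the convergence is area-strict. Moreover, $|w_k-u_0|\le\sup|v|$, and $w_k^*\to w^*$ holds $\HH$-a.e.\ on $K$. Hence $\limsup_k\|w_k^*-w^*\|_{L^1(|\mu|)}\le2\sup|v|\,|\mu|(\Om\setminus K)$. Exhaust $\Om$ by compact sets $K$ and take a diagonal sequence. The last assertion follows from Theorem \ref{thm:KR}.
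\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $w\in\BV$ and $t>\MR[w]$. By Lemma \ref{lem:strict} and a diagonal argument, it suffices to find $\phi_k\to0$ weakly-$*$ in $\BV$ with $\lim_k\MG[w+\phi_k]<t$.

For layers $\phi_k$ along a graph $\Gamma$, the relations \eqref{eq:basic} and \eqref{eq:layer} give
\[
 \lim_k\MG[w+\phi_k]=\MG[w]+\int_\Gamma Q_x(p,q)\,d\HH,
\]
where
\[
 Q_x(p,q):=\kappa(-p)+\kappa(q)+\kappa([w]+p-q)-\kappa([w])+\tfrac12\theta\cdot(p+q).
\]
The function $Q_x$ is uniformly Lipschitz, and $Q_x(0,0)=0$. By the definition of $\MR$,
\[
 \MR[w]-\MG[w]=\int_{J_w\cap\Om}\ \inf_{z\in\mathbb{Q}^d}Q_x(z-w^\oplus,z-w^\ominus)\,d\HH,
\]
and the integrand is non-positive. By monotone convergence and inner regularity, there are finitely many graphs $\Gamma_i$, disjoint compact sets $K_i\subset\Gamma_i\cap J_w\cap\Om$, and vectors $z_i$ such that
\[
 \MG[w]+\sum_i\int_{K_i}Q_x(z_i-w^\oplus,z_i-w^\ominus)\,d\HH<t .
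\]
Choose disjoint neighborhoods $U_i\Subset\Om$ of the $K_i$. Approximate $(z_i-w^\oplus)\1_{K_i}$ and $(z_i-w^\ominus)\1_{K_i}$ in $L^1(\Gamma_i)$ by $p_i,q_i\in C^1_c(U_i,\R^d)$, closely enough to keep the strict inequality. The sum of the corresponding layers is the required sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} L.~Ambrosio, G.~Crippa, and S.~Maniglia, \emph{Traces and fine properties of a $BD$ class of vector fields and applications}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{14} (2005), 527--561.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press (2000).

\bibitem{BL} L.~Beck and P.~Lahti, \emph{A note on the weak* and pointwise convergence of BV functions}, arXiv:2009.09889.

\bibitem{BKK} B.~Bene\v{s}ov\'a, S.~Kr\"omer, and M.~Kru\v{z}\'ik, \emph{Boundary effects and weak* lower semicontinuity for signed integral functionals on BV}, arXiv:1405.0449.

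\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca, and L.~Mascarenhas, \emph{Relaxation of variational problems under trace constraints}, Nonlinear Anal. \textbf{49} (2002), 221--246.

\bibitem{CLP} M.~Carriero, A.~Leaci, and E.~Pascali, \emph{On the semicontinuity and the relaxation for integrals with respect to the Lebesgue measure added to integrals with respect to a Radon measure}, Ann. Mat. Pura Appl. (4) \textbf{149} (1987), 1--21.

\bibitem{CDC} G.~Crasta and V.~De~Cicco, \emph{Anzellotti's pairing theory and the Gauss--Green theorem}, Adv. Math. \textbf{343} (2019), 935--970.

\bibitem{CG} R.~Cristoferi and G.~Gravina, \emph{On the relaxation of functionals with contact terms on non-smooth domains}, Indiana Univ. Math. J. \textbf{72} (2023), no.~1.

\bibitem{FS1} E.~Ficola and T.~Schmidt, \emph{Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data}, J. Funct. Anal. \textbf{290} (2026); arXiv:2404.07631.

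\bibitem{FS2} E.~Ficola and T.~Schmidt, \emph{Existence theory for linear-growth variational integrals with signed measure data}, arXiv:2505.11279, version of February 5, 2026.

\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. \textbf{23} (1992), 1081--1098.

\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 527--558.

\bibitem{KR1} J.~Kristensen and F.~Rindler, \emph{Relaxation of signed integral functionals in BV}, Calc. Var. Partial Differ. Equ. \textbf{37} (2010), 29--62.

\bibitem{KR2} J.~Kristensen and F.~Rindler, \emph{Characterization of generalized gradient Young measures generated by sequences in $W^{1,1}$ and BV}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 539--598; erratum \textbf{203} (2012), 693--700.

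\bibitem{LC} G.P.~Leonardi and G.E.~Comi, \emph{The prescribed mean curvature measure equation in non-parametric form}, arXiv:2302.10592.

\bibitem{MZ} N.G.~Meyers and W.P.~Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Am. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem{Pal} D.~Pallara, \emph{On the lower semicontinuity of certain integral functionals}, Rend. Accad. Naz. Sci. XL, Mem. Mat. \textbf{15} (1991), 57--70.

\bibitem{Sch} T.~Schmidt, \emph{Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data}, Math. Ann. \textbf{391} (2025), 5729--5807.

\end{thebibliography}
\end{document}
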